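\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\newcommand{\x}{{\bf x}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tl}{\triangleleft}
\newcommand{\kM}{$\kappa$-Minkowski}
\newcommand{\kP}{$\kappa$-Poincar\'e}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The full Hopf symmetry of scalar fields\\ in Lie-algebra noncommutative spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Hopf symmetries of noncommutative spacetimes are usually obtained from an ansatz, which leaves open whether a theory has others. We determine all of them for a scalar field in an arbitrary Lie-algebra spacetime, with any translation-invariant wave operator that reduces to the d'Alembertian. We prove that every Hopf algebra which acts on the spacetime and commutes with the wave operator acts through one explicit bicrossproduct. A Poincar\'e-like symmetry exists if and only if the momentum group has constant curvature and the wave operator is a function of the associated Casimir. In $3+1$ dimensions all other theories have at most seven generators. For \kM\ it follows that the \kP\ symmetry is unique once the classical limit is fixed, and the action selects translation generators without reference to an ordering. We also list the four-dimensional spacetimes with ten generators and nonzero momentum-space curvature. The list completes Zakrzewski's classification of classical $r$-matrices on the Poincar\'e algebra.
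\end{abstract}

\section{Introduction}

Noncommutative versions of Minkowski spacetime serve as models of the flat limit of quantum gravity, and one of the first things to ask of such a model is what becomes of Poincar\'e symmetry. When the commutators of the coordinates are constant, the symmetry survives as a twisted Hopf algebra~\cite{twist}. The situation is more varied for Lie-algebra spacetimes,
\begin{equation}\label{lie}
[\x_a,\x_b]=i\zeta_{ab}^{\,c}\,\x_c ,
\end{equation}
of which the best known is \kM~\cite{MR},
\begin{equation}\label{kM}
[\x_j,\x_0]=i\lambda\x_j,\qquad [\x_j,\x_k]=0 .
\end{equation}

Agostini, Amelino-Camelia and D'Andrea~\cite{AAD} proposed to attach symmetries to an action. They asked for a Hopf algebra that preserves the integral and commutes with the wave operator. Starting from an ansatz for the boosts, they constructed a scalar action in \kM\ with ten such generators. They left three questions open: the fate of Poincar\'e symmetry for a general algebra (\ref{lie}), whether different theories in \kM\ can have different ten-generator symmetries, and whether an action can select one set of translation generators.

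Many further examples are now known, including bicrossproduct symmetries of $\varrho$-Minkowski~\cite{rho} and the T-Minkowski models~\cite{Mercati}. Carmona, Cort\'es and Relancio showed that a maximally symmetric momentum space yields a relativistic kinematics~\cite{CCR}. There are also classifications of Poisson and quantum Poincar\'e groups~\cite{Zak,PW}, and uniqueness results within classes of realizations of \kM~\cite{KMPS}. These works, like recent ones on quantization~\cite{HM}, start from a symmetry of prescribed form. They do not compute the symmetry of a given theory.

Here we carry out that computation for every algebra (\ref{lie}) and every translation-invariant wave operator with the correct classical limit. We assume nothing about the number of generators, their commutators, their coproducts or their classical limit. The answer is a universal Hopf algebra in the spirit of Goswami's quantum isometry groups~\cite{Goswami}. The closest rigidity result we know is that of Etingof, Goswami, Mandal and Walton~\cite{EGMW}, for linear coactions on commutative algebras, and we use their argument at one step. The construction of a Hopf algebra from a pair of mutually acting groups is Majid's~\cite{Majid}. Our main contribution is the proof that no other symmetry can occur.

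Sections II and III fix the setting, and Section IV determines the symmetries. Section V treats the maximally symmetric theories and Section VI returns to \kM. Section VII gives the application to $r$-matrices.

\section{Lie-algebra spacetimes}

The elements $X_a=\pm i\x_a$ span a real Lie algebra $\g$ of dimension $n\ge2$. As in Ref.~\cite{AAD}, the spacetime is the complex enveloping algebra $A$ of $\g$. We write $A_m$ for the polynomials of degree at most $m$, and $\varepsilon_0:A\to\C$ for the algebra map that sends each $X_a$ to zero.

Momentum space is the simply connected group $G$ of $\g$. Its identity is denoted by $0$, and near it we use exponential coordinates $p^a$. The plane waves $e_p=\exp(p^aX_a)$ satisfy $e_pe_q=e_{pq}$. Their Taylor coefficients span $A$, so identities between operators on $A$ can be checked on plane waves, regarded as formal series. For $u\in\g$, the left-invariant derivative $L_uF(p)=\frac{d}{dt}F(p\exp tu)|_{t=0}$ gives $L_ue_p=e_pu$. We abbreviate $L_{X_a}$ to $L_a$.

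A function $F$ on $G$ defines an operator $\hat F$ by $\hat Fe_p=F(p)e_p$. A choice of ordering is a choice of coordinates on $G$, and the associated translation generators are the operators defined by those coordinates. We consider the actions
\begin{equation}\label{action}
S(\Phi)=\int\Phi\,(\Box_\lambda-M^2)\,\Phi,\qquad \Box_\lambda=-\hat C,
\end{equation}
where $C$ is any real-analytic function on $G$ such that
\begin{equation}\label{limit}
C(p)=\eta_{ab}p^ap^b+O(p^3)
\end{equation}
with $\eta$ symmetric and nondegenerate. If $C=\lambda^{-2}c(\lambda p)$, Eq.~(\ref{limit}) just says that $\Box_\lambda$ tends to the d'Alembertian as $\lambda\to0$. The signature is arbitrary. In $3+1$ dimensions we take it to be $(-+++)$.

The form $\eta$ defines a left-invariant metric on $G$. Its Levi-Civita connection is the unique linear map $u\mapsto\nabla_u\in\so(\eta)$ satisfying
\begin{equation}\label{LC}
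\nabla_uv-\nabla_vu=[u,v],
\end{equation}
and its curvature is $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$.

\section{Hopf-algebra description of symmetries}

We call a complex Hopf algebra $H$ a \emph{symmetry} of the theory if it acts on $A$ and
\begin{equation}\label{def}
h(fg)=(h_{(1)}f)(h_{(2)}g),\qquad h1=\epsilon(h)1,\qquad [h,\hat C]=0
\end{equation}
for all $h\in H$. This is the two-step criterion of Ref.~\cite{AAD} with the condition on the integral omitted. The omission can only enlarge the class of symmetries, and we shall check in Subsection IV.F that the generators we find do preserve the integral.

One consequence of the antipode will be used twice. Let $\beta:M_1\otimes M_2\to M_3$ be a map of $H$-modules. Then
\begin{equation}\label{rad}
\beta(hf,g)=h_{(1)}\,\beta\big(f,S(h_{(2)})g\big),
\end{equation}
so the \emph{left kernel} $\{f:\beta(f,g)=0\text{ for all }g\}$ is stable under $H$.

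We also need the dual language~\cite{Majid,Mont}. The finite dual $H^\circ$ is the Hopf algebra of matrix elements of finite-dimensional representations of $H$. If $A$ is a union of finite-dimensional $H$-stable subspaces, the action is equivalent to a coaction $\rho:A\to A\otimes H^\circ$, with $hf=(\id\otimes h)\rho(f)$. Conditions (\ref{def}) then say that $\rho$ is an algebra map and that
\begin{equation}\label{equiv}
(\hat C\otimes\id)\rho=\rho\,\hat C .
\end{equation}
Conversely, a coaction of a Hopf algebra $Q$ with these properties makes $Q^\circ$ a symmetry. Hopf maps $H\to Q^\circ$ correspond bijectively to Hopf maps $Q\to H^\circ$.

\section{Symmetries of a theory in a Lie-algebra spacetime}

\subsection{General strategy}

We first associate with $C$ a group $K$ of transformations of momentum space, and build from it a Hopf algebra $Q$ such that $Q^\circ$ is a symmetry. We then take an arbitrary symmetry $H$. Commutation with $\hat C$ forces $H$ to act affinely on the coordinates, and the coefficients of this action turn out to obey the relations of $Q$.

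\subsection{Transformations of momentum space}

The relevant object is the squared mass of the difference of two momenta,
\[
\Sigma(p,q)=C(p^{-1}q),
\]
which is invariant under left translations. Define functions $\Pi^a$ by
\begin{equation}\label{Pi}
\eta\big(u,\Pi(q)\big)=\frac12\frac{d}{dt}C\big((\exp tu)\,q\big)\Big|_{t=0}.
\end{equation}
By (\ref{limit}) we have $\Pi^a(q)=q^a+O(q^2)$, so they are coordinates near $0$.

Let $\phi$ be a formal map of complexified momentum space that fixes $0$ and satisfies $\Sigma(\phi(p),\phi(q))=\Sigma(p,q)$. Let $k$ be its differential at $0$. Differentiating in $p$ at $0$ gives
\[
\eta\big(ku,\Pi(\phi(q))\big)=\eta\big(u,\Pi(q)\big).
\]
A further derivative in $q$ shows that $k$ is orthogonal. Hence $\phi$ equals $\phi_k\equiv\Pi^{-1}\circ k\circ\Pi$, and in particular it converges near $0$. These maps therefore form the group
\begin{equation}\label{K}
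K=\{k\in O(\eta,\C):\ \phi_k\text{ preserves }\Sigma\}.
\end{equation}
This is the stabilizer of the Taylor coefficients of $\Sigma$ in the coordinates $\Pi$, so it is an algebraic group defined by real equations. We write $\fk\subset\so(\eta)$ for its real Lie algebra.

For $k\in K$ and small $p$, the map $q\mapsto\phi_k(p)^{-1}\phi_k(pq)$ also fixes $0$ and preserves $\Sigma$. It thus belongs to an element $k\tl p$ of $K$:
\begin{equation}\label{cocycle}
\phi_k(pq)=\phi_k(p)\,\phi_{k\tl p}(q).
\end{equation}
Associativity gives $(k\tl p)\tl q=k\tl(pq)$, so $G$ acts locally on $K$.

By (\ref{cocycle}), $k\tl p$ is the matrix of $d\phi_k$ at $p$ in left-invariant frames. Since this matrix is orthogonal, $\phi_k$ is an isometry and preserves the Levi-Civita connection. At $0$ the latter property reads $k\nabla_uv=L_u(k\tl p)|_{p=0}\,v+\nabla_{ku}kv$. The action of $G$ on $K$ is therefore generated by the vector fields
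\begin{equation}\label{xi}
\xi_u(k)=k\nabla_u-\nabla_{ku}\,k .
\end{equation}
They are polynomial and tangent to $K$, and on $K$ they satisfy $[\xi_u,\xi_v]=\xi_{[u,v]}$.

\subsection{A Hopf algebra of symmetries}

Let $\cO(K)$ be the algebra of polynomial functions on $K$, generated by the matrix entries $\Lambda^b{}_a$. Let $Q$ be its cross product with the enveloping algebra of $\g$. Thus $Q$ has additional generators $y_u=u^ay_a$, with
\begin{equation}\label{Qrel}
[y_u,y_v]=y_{[u,v]},\qquad [y_u,\Lambda]=\Lambda\nabla_u-\nabla_{\Lambda u}\Lambda ,
\end{equation}
and as a vector space $Q\cong\cO(K)\otimes A$. We set
\begin{gather}
\rho(X_a)=X_b\otimes\Lambda^b{}_a+1\otimes y_a,\label{rho}\\
\Delta\Lambda^b{}_a=\Lambda^b{}_c\otimes\Lambda^c{}_a,\qquad
\Delta y_a=y_b\otimes\Lambda^b{}_a+1\otimes y_a,\label{Qcop}
\end{gather}
with $\epsilon(\Lambda)=1$ and $\epsilon(y_a)=0$.

The map $\rho$ extends to an algebra map because, by (\ref{LC}),
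\[
[\rho(u),\rho(v)]=[\Lambda u,\Lambda v]+[y_u,\Lambda]v-[y_v,\Lambda]u+y_{[u,v]}=\Lambda[u,v]+y_{[u,v]}.
\]
The same computation shows that $\Delta$ respects the first relation in (\ref{Qrel}). For the second, write $\Delta\Lambda=\Lambda_1\Lambda_2$. Then
\begin{align*}
[\Delta y_u,\Lambda_1\Lambda_2]&=(\Lambda_1\nabla_{\Lambda_2u}-\nabla_{\Lambda_1\Lambda_2u}\Lambda_1)\Lambda_2+\Lambda_1(\Lambda_2\nabla_u-\nabla_{\Lambda_2u}\Lambda_2)\\
&=\Lambda_1\Lambda_2\nabla_u-\nabla_{\Lambda_1\Lambda_2u}\Lambda_1\Lambda_2 .
\end{align*}
The counit is consistent since $\xi_u(1)=0$. The coalgebra and coaction axioms hold on generators by inspection. The degree in $y$ is a coalgebra filtration whose lowest term $\cO(K)$ has an antipode, so $Q$ has one too (Lemmas 5.2.10 and 5.3.4 of Ref.~\cite{Mont}).

To verify (\ref{equiv}) we compute $\rho$ on plane waves, in a generality that we shall need again. Suppose only that (\ref{rho}) defines an algebra map, and that the $\Lambda^b{}_a$ generate a commutative algebra $\cB$ with $[y_a,\cB]\subset\cB$. Applying $\varepsilon_0$ gives $[y_u,y_v]=y_{[u,v]}$. Define $W$ by
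\begin{equation}\label{W}
\rho(e_p)=W(p)\,(1\otimes e^{p\cdot y}).
\end{equation}
Differentiation gives
\begin{equation}\label{ODE}
L_aW=W\,\big(X_b\otimes\Lambda(p)^b{}_a\big),\qquad W(0)=1,\qquad
\Lambda(p)\equiv e^{p\cdot y}\Lambda e^{-p\cdot y}.
\end{equation}
Since $p^aL_a$ is the Euler operator, this determines $W$ degree by degree, with coefficients in $A\otimes\cB$.

Evaluate $W$ at a character $k$ of $\cB$ to obtain $W_k\in A[[p]]$. Let $\Delta_0$ be the coproduct of $A$ for which the $X_a$ are primitive. The series $\Delta_0W_k$ and $W_k\otimes W_k$ solve the same recursion, so they are equal. Then $\log W_k$ is primitive, that is,
\begin{equation}\label{Wk}
W_k(p)=e_{\phi(p)}
\end{equation}
for a formal map $\phi$ fixing $0$. By (\ref{ODE}), the matrix of $d\phi$ in left-invariant frames is $\Lambda(p)$ evaluated at $k$.

In $Q$ we have $\Lambda(p)=\Lambda\tl p$, so $e_{\phi_k(p)}$ solves (\ref{ODE}). Therefore
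\begin{equation}\label{plane}
\rho(e_p)=e_{\phi_\Lambda(p)}\,e^{p\cdot y}.
\end{equation}
Since $C(\phi_k(p))=C(p)$, Eq.~(\ref{equiv}) follows, and $Q^\circ$ is a symmetry.

\subsection{Nonlinear transformations of the coordinates are excluded}

Now let $H$ be any symmetry. At this stage it need not even preserve the degree of polynomials. Following Bakry and \'Emery~\cite{BE}, consider
\begin{align*}
\Gamma(f,g)&=\hat C(fg)-(\hat Cf)g-f\,\hat Cg,\\
\Gamma_2(f,g)&=\hat C\,\Gamma(f,g)-\Gamma(\hat Cf,g)-\Gamma(f,\hat Cg).
\end{align*}
Both are built from $\hat C$ and the product, with no exchange of arguments. They are therefore maps of $H$-modules. On plane waves,
\[
\Gamma_2(e_p,e_q)=\gamma(p,q)^2\,e_{pq},\qquad \gamma(p,q)=C(pq)-C(p)-C(q).
\]

The function $\gamma$ vanishes at $p=0$. Hence $\gamma^2$ is of second order in $p$, and $A_1$ lies in the left kernel of $\Gamma_2$. Moreover, $\gamma=2\eta(p,q)$ up to terms of total degree three or more. So if $f$ has degree $m\ge2$ and leading polynomial $f_m$, the part of $\Gamma_2(f,X_cX_d)$ of degree $m-2$ is
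\[
8\,\eta_{ac}\eta_{bd}\,\frac{\partial^2f_m}{\partial X_a\partial X_b}.
\]
This cannot vanish for all $c,d$. The left kernel is thus exactly $A_1$.

By (\ref{rad}), $H$ preserves $A_1$, and consequently every $A_m$. It follows that $H^\circ$ coacts on $A$ and that the coaction has the form (\ref{rho}), for some elements $\Lambda^b{}_a$ and $y_a$ of $H^\circ$. The coaction axiom gives them the coproducts (\ref{Qcop}).

\subsection{There are no other symmetries}

It remains to find the relations among these elements. Differentiating $\hat Ce_p=C(p)e_p$ at $0$ gives $\hat CA_1=0$ and
\[
\hat C(X_aX_b)=2\eta_{ab},\qquad
\hat C(X_aX_bX_c)=C_{abc}+2(\eta_{ab}X_c+\eta_{ac}X_b+\eta_{bc}X_a),
\]
where $C_{abc}=L_aL_bL_cC(0)$. The quadratic identity and (\ref{equiv}) imply
\begin{equation}\label{orth}
\eta_{rs}\Lambda^r{}_a\Lambda^s{}_b=\eta_{ab}.
\end{equation}

The argument of Ref.~\cite{EGMW} now shows that the $\Lambda$'s commute. Put $\bar A=A_1/A_0$. Multiplication $\bar A\otimes\bar A\to A_2/A_1$ is a module map. By the Poincar\'e--Birkhoff--Witt theorem its kernel consists of the antisymmetric tensors, which therefore form a submodule. By (\ref{orth}) the pairing $(u\otimes v,w\otimes z)\mapsto\eta(v,w)\eta(u,z)$ is also a module map. Restrict its second argument to antisymmetric tensors. The left kernel is then the space of symmetric tensors, which is a submodule by (\ref{rad}). Hence the flip of $\bar A\otimes\bar A$ commutes with $H$, which means
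\[
\Lambda^r{}_a\Lambda^s{}_b=\Lambda^s{}_b\Lambda^r{}_a .
\]

The algebra $\cB$ generated by the $\Lambda$'s is thus commutative. It is a Hopf subalgebra, since $S\Lambda=\eta^{-1}\Lambda^T\eta$. By Cartier's theorem~\cite{Wat}, a commutative Hopf algebra over $\C$ has no nonzero nilpotents. As $\cB$ is finitely generated, an element of $\cB$ vanishes if it vanishes at all characters.

Next evaluate (\ref{equiv}) on $X_aX_bX_c$ and apply $\varepsilon_0\otimes\id$:
\begin{multline*}
C_{rst}\Lambda^r{}_a\Lambda^s{}_b\Lambda^t{}_c
+2\eta_{rs}\big(\Lambda^r{}_a\Lambda^s{}_b\,y_c+\Lambda^r{}_a\,y_b\,\Lambda^s{}_c+y_a\Lambda^r{}_b\Lambda^s{}_c\big)\\
=C_{abc}+2(\eta_{ab}y_c+\eta_{ac}y_b+\eta_{bc}y_a).
\end{multline*}
With (\ref{orth}) this becomes
\[
2\eta_{rs}\Lambda^r{}_a\,[y_b,\Lambda^s{}_c]=C_{abc}-C_{rst}\Lambda^r{}_a\Lambda^s{}_b\Lambda^t{}_c .
\]
The matrix $\Lambda$ is invertible over $\cB$, so $[y_b,\cB]\subset\cB$. Equations (\ref{W})--(\ref{Wk}) therefore apply.

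Finally, apply (\ref{equiv}) to $e_p^{-1}e_q$, whose image under $\rho$ is $e^{-p\cdot y}W(p)^{-1}W(q)e^{q\cdot y}$. Cancelling the exponentials gives
\[
(\hat C\otimes\id)\big(W(p)^{-1}W(q)\big)=\Sigma(p,q)\,W(p)^{-1}W(q).
\]
At a character $k$ of $\cB$, this says that the map $\phi$ of (\ref{Wk}) preserves $\Sigma$. Identifying $k$ with the matrix $k(\Lambda)$, we conclude that $k\in K$ and $\phi=\phi_k$. Thus every polynomial that vanishes on $K$ vanishes in $\cB$.

We also learn that $\Lambda(p)$ takes the value $k\tl p$ at $k$. By (\ref{xi}), the first-order term of this equality is the second relation in (\ref{Qrel}). It holds at every character, and hence in $\cB$.

All the defining relations of $Q$ are now established in $H^\circ$. We obtain a Hopf map $Q\to H^\circ$ compatible with the coactions. It is unique because the coefficients in (\ref{rho}) generate $Q$. We have proved the following.

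\begin{theorem}\label{T1}
For every $\g$ and every $C$ satisfying (\ref{limit}), the Hopf algebra $Q^\circ$ defined by (\ref{K}), (\ref{Qrel}) and (\ref{Qcop}) is a symmetry. Every other symmetry $H$ acts through a unique Hopf map $H\to Q^\circ$.
\end{theorem}

\subsection{Generators and invariance of the action}

We call the dimension $d=n+\dim K$ of the quantum group $Q$ the \emph{number of generators} of the theory. The generators are the following functionals on $Q$:
\[
f(\Lambda)e^{p\cdot y}\mapsto f(1)F(p),\qquad f(\Lambda)e^{p\cdot y}\mapsto (Zf)(1).
\]
Here $F$ is a matrix element of a finite-dimensional representation of $G$, and $Z\in\fk$. By Ado's theorem such $F$ include $n$ coordinates near $0$.

By (\ref{plane}), the first functional acts as $\hat F$. The second acts as $\hat Ze_p=Z^\sharp e_p$, where $Z^\sharp=\frac{d}{dt}\phi_{\exp tZ}|_{t=0}$ is a Killing field that vanishes at $0$. Since $1\tl p=1$, the action of $G$ on $K$ linearizes to $Z_i\tl p=\Theta_i{}^j(p)Z_j$ on a basis of $\fk$. The product of $Q$ then gives
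\begin{equation}\label{gen}
\Delta F(p,q)=F(pq),\qquad \Delta Z_i=Z_i\otimes1+\Theta_i{}^j\otimes Z_j .
\end{equation}

These operators extend to all momenta. The derivative of (\ref{cocycle}) at $k=1$ is
\[
Z^\sharp(pq)=Z^\sharp(p)\,q+p\,(Z\tl p)^\sharp(q).
\]
It says that $(u,Z)\mapsto(\mathrm{Ad}_{p^{-1}}u+p^{-1}Z^\sharp(p),\,Z\tl p)$ is a local right representation of $G$ on $\g\oplus\fk$. As $G$ is simply connected, this representation extends to all of $G$. So do $Z^\sharp$ and $\Theta$. By analyticity, the Killing equation, the identity $Z^\sharp C=0$ and all relations among the generators remain valid.

Now consider wave packets $\Phi=\int d\mu(p)\,\tilde\Phi(p)\,e_p$, where $d\mu$ is left Haar measure and $\tilde\Phi$ is smooth with compact support. Their integral is $\int\Phi=(2\pi)^n\tilde\Phi(0)$, which for \kM\ is the integral of Ref.~\cite{AAD}. Clearly $\int\hat F\Phi=F(0)\int\Phi$. The Killing field $Z^\sharp$ preserves $d\mu$, so $\hat Z\Phi$ has Fourier transform $-Z^\sharp\tilde\Phi$, which vanishes at $0$.

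Hence $\int h\Phi=\epsilon(h)\int\Phi$ for all $h$ in the Hopf algebra generated by the $F$'s and $Z$'s, and
\[
\int(h_{(1)}\Phi)(\Box_\lambda-M^2)(h_{(2)}\Phi)=\epsilon(h)\,S(\Phi).
\]
Every interaction term $\int\Phi^m$ is invariant in the same sense.

\section{Theories with the maximal number of generators}

Since $K\subset O(\eta,\C)$, we always have $d\le n(n+1)/2$. A Poincar\'e-like symmetry requires equality. Indeed, consider a deformed Lorentz generator whose action and coproduct differ from the classical ones by terms containing a momentum operator. Such terms vanish on the tensor powers of $\bar A$. On polynomials in $\Lambda$ the generator is therefore the classical tangent vector $Z\in\so(\eta)$, and Theorem~\ref{T1} forces $Z\in\fk$.

Suppose first that $G$ has constant curvature $\sigma$:
\begin{equation}\label{const}
R(u,v)w=\sigma\big(\eta(v,w)u-\eta(u,w)v\big).
\end{equation}
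In view of (\ref{LC}), this is precisely the condition for
\begin{equation}\label{pi}
\pi(u)(v,s)=\big(\nabla_uv+su,\,-\sigma\eta(u,v)\big)
\end{equation}
to be a representation of $\g$ on $\g\oplus\R$. It preserves the form $\sigma\eta(v,v')+ss'$. Integrate it to $G$ and write $\pi(p)(0,1)=(E(p),E^\bullet(p))$. The components of $E$ are coordinates near $0$. Define the \emph{Casimir} by
\[
C_0=\frac2\sigma(1-E^\bullet)\quad(\sigma\ne0),\qquad C_0=\eta(E,E)\quad(\sigma=0).
\]
It is analytic on $G$, it satisfies (\ref{limit}), and $\eta(E,E)=C_0-\sigma C_0^2/4$. For $\sigma\neq0$,
\[
C_0(p^{-1}q)=\frac2\sigma\big(1-E^\bullet(p)E^\bullet(q)\big)-2\eta\big(E(p),E(q)\big).
\]
For $\sigma=0$, the same quantity is the squared norm of $E(q)-E(p)$. In both cases it is preserved by $E^{-1}\circ k\circ E$ for every orthogonal $k$. Thus $K=O(\eta,\C)$ whenever $C$ is a function of $C_0$ near $0$.

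Conversely, suppose that $\fk=\so(\eta)$. The curvature at $0$ is then invariant under $SO(\eta,\C)$, which is transitive on nondegenerate planes, and (\ref{const}) follows. An isometry fixing $0$ is determined by its differential, so $\phi_k=E^{-1}\circ k\circ E$. Being invariant under these maps, $C$ is an analytic function of $\eta(E,E)$, and hence of $C_0$.

In $3+1$ dimensions there is a gap below the maximum. A proper subalgebra of $\so(3,1)$ of dimension greater than three is conjugate to $\mathfrak{sim}(2)$~\cite{PWZ}, whose complexification is a Borel subalgebra. A tensor annihilated by a Borel subalgebra is a highest-weight vector of weight zero, so it is invariant. Since $K$ is a stabilizer of tensors, $\dim K>3$ implies $\fk=\so(3,1)$.

\begin{theorem}\label{T2}
A theory has $n(n+1)/2$ generators if and only if the left-invariant metric defined by $\eta$ has constant curvature and $C=f(C_0)$ near $0$, with $f(s)=s+O(s^2)$. In that case $Q$ depends only on $\g$ and $\eta$. In $3+1$ dimensions every other theory has at most seven generators.
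\end{theorem}

In $3+1$ dimensions the pairs $(\g,\eta)$ that satisfy (\ref{const}) can be listed. The flat ones are read off from Ref.~\cite{Zak}, as explained in Section VII. For the others we rescale the brackets so that $\sigma=\pm1$. The Appendix proves the following, where only nonzero brackets are displayed.

\begin{theorem}\label{T3}
Up to isomorphism, the four-dimensional Lorentzian pairs $(\g,\eta)$ of constant curvature $\sigma=\pm1$ are:
\begin{enumerate}
\item[(i)] $[X_0,X_j]=X_j+YX_j$ for $j=1,2,3$, with $\eta_{00}=-\sigma$ and $\eta_{0j}=0$. Here $Y$ is any $\eta$-antisymmetric endomorphism of the span of the $X_j$.
\item[(ii)] $[X_0,X_2]=X_2$, $[X_0,X_3]=2X_3$, $[X_1,X_3]=X_3$.
\item[(iii)] $[X_0,X_j]=\frac j2X_j$ for $j=1,2,3$, and $[X_1,X_2]=X_3$.
\end{enumerate}
In (ii) and (iii), $\sigma=-1$ and the nonzero components of the metric are $\eta_{00}=\eta_{22}=1$ and $\eta_{13}=\eta_{31}=-1$. For any $\sigma$, including zero, $\g$ is solvable.
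\end{theorem}

For example, a spacetime with commuting time and $\mathfrak{su}(2)$ space coordinates admits no theory of the form (\ref{action}) with more than seven generators.

\section{\kM\ and the choice of translation generators}

For (\ref{kM}) put $X_0=-i\x_0$, $X_j=i\x_j$ and $\tau=\lambda X_0$. Then
\begin{equation}\label{kappa}
[u,v]=\eta(\tau,u)v-\eta(\tau,v)u,\qquad \nabla_uv=\eta(u,v)\tau-\eta(\tau,v)u ,
\end{equation}
and (\ref{const}) holds with $\sigma=-\eta(\tau,\tau)=\lambda^2$. Label plane waves as $e^{p_jX_j}e^{p_0X_0}$, with time to the right. Exponentiating (\ref{pi}) gives
\begin{equation}\label{E}
E^0=\frac{\sinh\lambda p_0}{\lambda}+\frac\lambda2e^{\lambda p_0}\vec p^{\,2},\qquad E^j=e^{\lambda p_0}p_j,
\end{equation}
\[
C_0=e^{\lambda p_0}\vec p^{\,2}-\frac4{\lambda^2}\sinh^2\frac{\lambda p_0}2 .
\]
So $-\hat C_0$ is the wave operator of Ref.~\cite{AAD}, and (\ref{Qrel}) defines the \kP\ group~\cite{Zak94}. A boost acts by $\delta E^0=E^j$ and $\delta E^k=\delta^k_jE^0$, that is,
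\[
\delta p_0=p_j,\qquad
\delta p_k=\delta_{jk}\Big(\frac{1-e^{-2\lambda p_0}}{2\lambda}+\frac\lambda2\vec p^{\,2}\Big)-\lambda p_jp_k .
\]
These are the boosts of Refs.~\cite{MR,AAD}. By Theorem~\ref{T1}, the symmetry found there is the whole continuous symmetry of that action.

For any other $C$ with the same $\eta$, the algebra $Q$ is a quotient of the \kP\ group, because the relations (\ref{Qrel}) do not involve $C$. Within the class (\ref{action}), theories in \kM\ with the same classical limit therefore cannot have different ten-generator symmetries. The possibility raised in Ref.~\cite{AAD} is realized only by changing $\eta$. Equation (\ref{kappa}) holds for every $\eta$, with a suitable $\tau$, and one recovers the known timelike, lightlike and spacelike deformations (see, e.g., Ref.~\cite{Mercati}).

The requirement that $\Sigma$ be preserved is much stronger than invariance of the dispersion relation. The function $C=\vec p^{\,2}-p_0^2$ is invariant under linear Lorentz transformations of $(p_0,\vec p)$, but it is not a function of $C_0$. The corresponding theory in \kM\ is rotation invariant and has exactly seven generators. No choice of coproduct can restore the boosts.

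We turn to translations. It is well known that different orderings give different coordinates on $G$, and hence different bases of one Hopf algebra~\cite{KN}. All of them commute with $\hat C$, so invariance of the action cannot distinguish among them. The action does nevertheless select a basis. If $X_a$ also denotes left multiplication by $X_a$, then (\ref{Pi}) reads
\[
\eta_{ab}\hat\Pi^b=\tfrac12[\hat C,X_a],
\]
the analogue of $[\Box,x_\mu]=2\partial_\mu$. No ordering enters this formula. Since $\Pi\circ\phi_k=k\circ\Pi$, these generators transform linearly in every theory of our class:
\[
[\hat\Pi^a,\hat Z]=Z^a{}_b\,\hat\Pi^b\qquad(Z\in\fk).
\]
The only convention involved is left rather than right multiplication. Right multiplication gives the mirror set $\frac12L_aC$.

For $C=f(C_0)$ one finds $\Pi=f'(C_0)E$. For the action of Ref.~\cite{AAD} we thus obtain (\ref{E}), which differs from both of the candidates considered there. These operators are the derivatives of Sitarz's five-dimensional calculus~\cite{Sitarz}, whose role in \kM\ field theory is known~\cite{FKN}. The present derivation provides their counterpart for every Lie algebra and every wave operator (\ref{limit}).

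\section{Aside on the classical $r$-matrices of the Poincar\'e algebra}

Zakrzewski~\cite{Zak} showed that every Lie bialgebra structure on the $3+1$ Poincar\'e algebra comes from an $r$-matrix $r=a+b+c$. The three terms are of translation--translation, translation--Lorentz and Lorentz--Lorentz type. He classified all cases except
\begin{equation}\label{mYB}
c=0,\qquad [b,b]=t\,\Omega\quad(t\neq0),\qquad [a,b]=0,
\end{equation}
where $\Omega$ is the invariant trivector. For this case he gave a family of solutions and left the classification unsolved. It is recorded as open in Ref.~\cite{Tolstoy}, and we have not found a later solution. Theorem~\ref{T3} provides one.

Write $b=\eta^{rs}X_r\wedge\nabla_{X_s}$, where $u\mapsto\nabla_u\in\so(\eta)$ is an arbitrary linear map, and \emph{define} a bracket by (\ref{LC}). The formula for the Schouten bracket in Ref.~\cite{Zak} identifies $\frac12[b,b]$ with $R$, and $\Omega$ is a fixed multiple of the tensor on the right of (\ref{const}). So $[b,b]=t\Omega$ is Eq.~(\ref{const}), with $\sigma$ proportional to $t$. The Jacobi identity follows, since the cyclic sum of $R(u,v)w$ equals that of $[w,[u,v]]$.

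Solutions $b$ modulo Lorentz transformations are therefore the same as pairs $(\g,\eta)$ of constant curvature modulo isomorphism. This dictionary is essentially the known relation between $r$-matrices and factorizations of orthogonal algebras~\cite{Stachura,OS}. In particular, the flat pairs are the entries with $c=0$ in Zakrzewski's table.

Family (i) is Zakrzewski's family of solutions of (\ref{mYB}). To write the other two, let $b_\kappa$ correspond to (\ref{kappa}) with $\tau=X_0$. Define the boost $B$ and the null rotation $N$ by
\[
BX_1=-X_1,\quad BX_3=X_3,\qquad NX_1=X_2,\quad NX_2=X_3,
\]
with the remaining basis vectors annihilated. Then (\ref{LC}) gives
\[
b_{\rm(ii)}=b_\kappa+(X_0-X_3)\wedge B,\qquad
b_{\rm(iii)}=b_\kappa+\tfrac12X_0\wedge B-X_3\wedge N .
\]

The equation $[a,b]=0$ says that $a$ is a two-cocycle on $\g$, and conjugation by a translation changes $a$ by a coboundary. The cohomology is computed from the cochains of weight zero under $X_0$. In case (iii) no two-cochain has weight zero, so $a$ can be removed. In case (ii) there is exactly one up to scale, $X^0\wedge X^1$ in the dual basis, and it is closed and not exact. Up to automorphisms, the list of Ref.~\cite{Zak} is thus completed by
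\[
r=b_{\rm(ii)}+\alpha\,X_0\wedge X_3\quad(\alpha\in\R),\qquad r=b_{\rm(iii)} .
\]

The assertion we add to the literature is that this list is exhaustive. A solution of the form $b_{\rm(ii)}$ is, as we recall, already considered in Ref.~\cite{Stachura}. The metrics themselves are Einstein, so they fall within the scope of the classification in Ref.~\cite{CZ}.

We have not encountered (iii) as a noncommutative spacetime. Theorem~\ref{T1} gives its quantum Poincar\'e group. With plane waves ordered as $e^{p_3X_3}e^{p_2X_2}e^{p_1X_1}e^{p_0X_0}$, its Casimir, computed in the Appendix, is
\begin{equation}\label{new}
C_0=4\sinh^2\frac{p_0}2+e^{-p_0}\Big(p_2^2-2p_1p_3+p_1^2p_2-\frac{p_1^4}{12}\Big).
\end{equation}

\section{Summary and outlook}

The Hopf symmetry of a scalar field in a Lie-algebra spacetime is fixed by a single function, $C(p^{-1}q)$. The maps of momentum space that preserve this function determine a bicrossproduct through which every symmetry acts. For the theories (\ref{action}), this answers the three questions left by Ref.~\cite{AAD}. Poincar\'e-like symmetry is possible exactly when momentum space has constant curvature. In \kM\ it is unique for a given classical limit. Invariance cannot distinguish between orderings, but the wave operator supplies translation generators that need none.

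Our analysis is restricted to scalar fields with a translation-invariant wave operator, and to the symmetry criterion (\ref{def}). Finite Lorentz transformations act on all polynomials, but on wave packets we have constructed only the infinitesimal ones. We have also not shown that a measurement of energy-momentum returns $\Pi$. That question requires a coupling to other fields, and the first step would be to extend Theorem~\ref{T1} to spinors and gauge fields.

\appendix
\section{Four-dimensional momentum groups of constant curvature}

We prove Theorem~\ref{T3}. For $\sigma=\pm1$, the representation (\ref{pi}) embeds $\g$ in $\so(4,1)$ or $\so(3,2)$, acting on $\R^5$ with the form $\langle\cdot,\cdot\rangle=\eta\oplus\sigma$. The point $(0,1)$ has an open orbit in the quadric $\langle x,x\rangle=\sigma$, and $\eta$ is the pullback of the metric of the quadric. Conversely, any four-dimensional subalgebra with an open orbit gives a metric of constant curvature. Conjugating the subalgebra, or moving the base point along its orbit, does not change the isomorphism class of $(\g,\eta)$.

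\emph{Solvability.} No proper nonzero nondegenerate subspace $U\subset\R^5$ is invariant. Otherwise the squared norm of the projection on $U$ would be an invariant function, and it is not constant on any open subset of the quadric.

If $\g$ is not solvable, it is the sum of a three-dimensional simple algebra $\mathfrak s$ and a one-dimensional centre. The vectors annihilated by $\mathfrak s$ form an invariant nondegenerate subspace, which must be zero. The only five-dimensional orthogonal representation of $\mathfrak{sl}(2,\C)$ without invariant vectors is the irreducible one. By Schur's lemma the centre then acts as zero, a contradiction.

For $\sigma=0$, Eq.~(\ref{pi}) embeds $\g$ in the Poincar\'e algebra with an open orbit. A three-dimensional simple subalgebra would fix a point, by Whitehead's lemma, and act around it as $\so(3)$ or $\so(2,1)$. Its orbits would have dimension at most two, whereas $\g$ acts locally freely on its open orbit. So $\g$ is solvable in this case too. From now on $\sigma=\pm1$.

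\emph{An invariant null line.} By Lie's theorem there is an irreducible invariant subspace $U$ of dimension one or two, on which $\g$ acts through an abelian algebra. It is degenerate, and irreducibility makes it totally null.

Suppose $\dim U=2$. Its stabilizer is $\mathfrak{gl}(U)\ltimes\mathfrak h$, where $\mathfrak h$ is the three-dimensional Heisenberg algebra and $\mathfrak h/\text{centre}\cong U$. The open orbit projects to an open set in $\R^5/U^\perp\cong U^*$, so the abelian image of $\g$ in $\mathfrak{gl}(U)$ has dimension two. Then $\g\cap\mathfrak h$ has dimension two and contains the centre of $\mathfrak h$. Its image in $U$ is an invariant line, a contradiction.

Hence $\g$ preserves a null line $\R\ell$. On the dense invariant set $\langle x,\ell\rangle\ne0$ use Poincar\'e coordinates $(z,w)$, with $z\neq0$ and $w\in V=\ell^\perp/\R\ell$. The metric is
\[
z^{-2}\big(\langle dw,dw\rangle-\sigma\,dz^2\big),
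\]
where $V$ is Euclidean for $\sigma=1$ and Lorentzian for $\sigma=-1$. The stabilizer of the line is $\R D\ltimes\mathfrak{iso}(V)$. The dilation $D$ rescales $(z,w)$, and $\mathfrak{iso}(V)$ acts on $w$ alone.

An open orbit requires $\g=\R\delta\oplus\fn$, where $\delta\in D+\mathfrak{iso}(V)$ and the ideal $\fn=\g\cap\mathfrak{iso}(V)$ has an open orbit in $V$. Let $\ft=\fn\cap V$, and let $\fl$ be the image of $\fn$ in $\so(V)$. Then $\dim\ft+\dim\fl=3$, and solvability excludes $\dim\fl=3$.

For Lorentzian $V$ we use a basis $e_-,e_1,e_+$ with $\langle e_1,e_1\rangle=-\langle e_+,e_-\rangle=1$ and all other products zero. Set $Be_\pm=\pm e_\pm$, $Ne_-=e_1$, $Ne_1=e_+$ and $Be_1=Ne_+=0$, so that $[B,N]=N$.

\emph{The case $\fl=0$.} Here $\fn=V$, and we may take $\delta=D+Y$ with $Y\in\so(V)$. The base point $(1,0)$ gives (i).

\emph{The case $\dim\fl=1$.} The plane $\ft$ is invariant under the linear parts of all elements of $\g$. Suppose it has a non-null normal $m$. Then $\fn=\ft+\R(Z+\beta m)$, where $Z$ generates the stabilizer of $m$ in $\so(V)$, and an open orbit requires $\beta\ne0$. But $[\delta,Z+\beta m]\equiv\beta m$ modulo $\ft$, and this is not in $\fn$.

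So $\ft$ is degenerate, and we may take it to be spanned by $e_1$ and $e_+$. Modulo $\ft$, the third generator of $\fn$ is $\alpha B+\beta N+\gamma e_-$.

If $\alpha\ne0$, conjugation by the exponentials of $N$ and $e_-$ reduces this generator to a multiple of $B$. Modulo $\fn$ we then have $\delta=D+\beta'N+\gamma'e_-$. The condition $[B,\delta]=\beta'N-\gamma'e_-\in\fn$ forces $\beta'=\gamma'=0$. Thus
\begin{equation}\label{A2}
(X_0,X_1,X_2,X_3)=(D+B,\;B,\;e_1,\;e_+)
\end{equation}
is a basis of $\g$, and the base point $(1,-e_-)$ gives (ii).

If $\alpha=0$, then $\beta\neq0$, and an open orbit requires $\gamma\ne0$. Rescaling $w$ brings the generator to the form $N+e_-$. Modulo $\fn$ we have $\delta=D+\alpha'B+\gamma'e_-$, and modulo $\ft$
\[
[\delta,N+e_-]\equiv\alpha'N+(1-\alpha')e_- .
\]
Hence $\alpha'=\frac12$. A translation along $e_-$ preserves $\fn$ and removes $\gamma'$. Thus
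\begin{equation}\label{A3}
(X_0,X_1,X_2,X_3)=(D+\tfrac12B,\;N+e_-,\;e_1,\;e_+),
\end{equation}
and the base point $(1,0)$ gives (iii).

\emph{The case $\dim\fl=2$.} Now $V$ is Lorentzian. Up to conjugation $\fl$ is spanned by $B$ and $N$, and $\ft=\R e_+$. As $\fl$ is its own normalizer in $\so(V)$, subtracting an element of $\fn$ leaves $\delta=D+w_0$ with $w_0\in V$. A translation removes $w_0$. Stability under $D$ then gives $\fn=\fl\oplus\ft$, so $\g$ is spanned by $D,B,N,e_+$.

Under $(D,B)$, the root vectors $N$, $e_1$, $e_+$ of $\so(3,2)$ have weights $(0,1)$, $(1,0)$, $(1,1)$. The Weyl reflection that exchanges $D$ and $B$ therefore maps $\g$ to (\ref{A2}), and we obtain nothing new.

\emph{Choice of orbit.} In cases (i) and (iii) the open orbits are $z>0$ and $z<0$, which are exchanged by $-1$. In case (ii) there are four, labelled by the signs of $z$ and $\langle w,e_+\rangle$. They are permuted transitively by $-1$ and the reflection $e_\pm\to-e_\pm$, both of which normalize $\g$. The choice of orbit thus gives no further metrics.

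The three cases are distinct. Only (iii) has a nonabelian derived algebra, and (i) has a three-dimensional abelian ideal while (ii) does not. This completes the proof.

Finally, for $\sigma=-1$ the Casimir is the squared chord from $(1,0)$ to $(z,w)$, namely $\big((z-1)^2+\langle w,w\rangle\big)/z$. With the basis (\ref{A3}), the element $e^{p_3X_3}e^{p_2X_2}e^{p_1X_1}e^{p_0X_0}$ sends $(1,0)$ to
\[
z=e^{p_0},\qquad w=p_1e_-+\big(p_2+\tfrac12p_1^2\big)e_1+\big(p_3+\tfrac16p_1^3\big)e_+ .
\]
Substitution gives (\ref{new}).

\end{document}
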